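\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\borel}{\mathsf{B}}
\newcommand{\uni}{\mathsf{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
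\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cluster structures on braid varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals, Gorsky, Gorsky, Le, Shen and Simental that the Demazure weaves for a positive braid define mutation equivalent seeds, whose cluster algebra and upper cluster algebra both equal the coordinate ring of the braid variety. The proof treats all Lie types at once. It is an induction based on a cover by two open sets, and it uses neither folding, nor factoriality, nor a previously known cluster structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short, self-contained proof of the main theorem of \cite{CGGLSS}, which equips every braid variety with a cluster structure. The theorem is obtained in full: for every simple group, every positive braid and every Demazure weave, with the exchange matrices defined by Lusztig cycles.

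\subsection{Scientific Context}
Braid varieties parametrize chains of flags whose relative positions are prescribed by a positive braid \cite{CGGS,Escobar}. They include the open Richardson varieties, on which B.~Leclerc conjectured the existence of cluster structures \cite{Leclerc}. Two independent constructions of cluster structures on braid varieties are known; see \cite{Casals} for a recent survey.

The construction of R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental \cite{CGGLSS} attaches a seed to each Demazure weave \cite{CGGS,CZ}. Their proof starts from the cluster structure on double Bott--Samelson cells \cite{SW}. It descends to an upper cluster structure using factoriality and the starfish lemma, and then shows that a set of generators consists of cluster monomials. Different weaves are compared by analyzing overlaps of relations, and the non simply-laced types are reached by folding.

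The construction of P.~Galashin, T.~Lam and M.~Sherman-Bennett \cite{GLS}, and with D.~Speyer in type $A$ \cite{GLSS}, rests on the geometry of Deodhar hypersurfaces and a deletion-contraction recursion. It requires a study of double braid moves, again with folding. Its seeds were identified in \cite{Compare} with those of the double inductive weaves. More recently, H.~Bao and J.~Y.~Ye \cite{BaoYe} obtained upper cluster structures in Kac--Moody type, and Y.~Mizuno \cite{Mizuno} related weave seeds to those of \cite{SW} by explicit mutation sequences.

\subsection{Main Results}
Let $\G$ be a complex simple algebraic group with Borel subgroup $\borel$. For a positive braid word $\beta=i_1\cdots i_r$ with Demazure product $\delta(\beta)$, the braid variety is
\[
X(\beta):=\{(\borel_0,\dots,\borel_r)\in(\G/\borel)^{r+1}\mid \borel_0=\borel,\ \borel_{k-1}\xrightarrow{s_{i_k}}\borel_k,\ \borel_r=\delta(\beta)\borel\}.
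\]
A Demazure weave $\fW$ for $\beta$ determines a matrix $\eps_\fW$ and rational functions $A_v$ on $X(\beta)$, indexed by its trivalent vertices. We recall them in Definition \ref{def:matrix} and Proposition \ref{prop:variables}.

\begin{theorem}[{\cite[Theorem 1.1]{CGGLSS}}]\label{thm:main}
For every Demazure weave $\fW$ for $\beta$, the functions $A_v$ and the matrix $\eps_\fW$ form a seed $\Sigma_\fW$ in $\C(X(\beta))$. The seeds of any two Demazure weaves for $\beta$ are mutation equivalent, and their cluster algebra and upper cluster algebra satisfy
\[
\C[X(\beta)]=\CA(\Sigma_\fW)=\CU(\Sigma_\fW).
\]
\end{theorem}

\noindent The proof has three steps.
\begin{enumerate}
\item \emph{Any two weaves are related by local moves.} A double inductive weave can be started anywhere in the word, in particular at the first vertex of a given weave. This reduces all weaves to double inductive ones, with no overlaps to check.
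\item \emph{The moves preserve or mutate the seed.} We encode $\eps_\fW$ in a $2$-form and compute how it changes when a letter is added. This computation and the three-term Pl\"ucker relation account for all the moves and for cyclic rotation, in every type.
\item \emph{Induction on dimension.} After braid moves and rotations we may assume $\beta=ii\beta'$. Then $X(\beta)$ is covered by $X(i\beta')\times\C^\times$ and, if needed, $X(\beta')\times\{pq\neq1\}$. One exchange relation shows that the two corresponding localizations of the cluster algebra also form a cover. Both equalities in the theorem follow together.
\end{enumerate}

Several ingredients are borrowed. The seeds are those of \cite{CGGLSS}. So are double inductive weaves and the interchange of a left and a right letter (Section 6.4 there), and the treatment of rotation by comparing two extensions of one weave (Section 5.5 there). The cover in (3) appears in \cite[Section 7.3]{CGGLSS}, where it is combined with Theorem \ref{thm:main} to deduce local acyclicity. The use of covers to prove $\CA=\CU$ is due to G.~Muller \cite{Muller,Muller2}. An induction through words $ii\beta'$, and a $2$-form built letter by letter, are both used in \cite{GLS}. To our knowledge, the new points are the reduction in (1), the uniform verification in (2), and the observation that the cover proves the theorem itself.

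No lemma of \cite{CGGLSS} or \cite{GLS} is assumed. We quote standard facts on Coxeter groups and the Bruhat decomposition, the Laurent phenomenon, and the properties (L1) and (L2) of Lusztig's coordinates stated in Section \ref{sec:cycles}.

\medskip
\noindent{\bf Organization of the article}. Section \ref{sec:prelim} records three formal lemmas on seeds. Section \ref{sec:braid} introduces framed flags and two isomorphisms of braid varieties. Section \ref{sec:weaves} carries out step (1) and defines $\eps_\fW$. Section \ref{sec:cluster} carries out steps (2) and (3). Section \ref{sec:example} computes an example.

\section{Preliminaries}\label{sec:prelim}

A \emph{seed} $\Sigma$ in a field $K\supseteq\C$ consists of finitely many algebraically independent generators $A_v$ of $K$, each declared mutable or frozen, positive integers $d_v$, and a rational matrix $\eps$. We require that $(d_v\eps_{vv'})$ is skew-symmetric, and that $\eps_{vv'}\in\Z$ unless $v,v'$ are both frozen. For mutable $k$, write
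\[
y_k:=\prod_v A_v^{\eps_{kv}}=M_+/M_-
\]
with coprime monomials $M_\pm$. The mutation $\mu_k$ replaces $A_k$ by $A_k'=(M_++M_-)/A_k$, negates row and column $k$ of $\eps$, and adds $[\eps_{vk}]_+[\eps_{kv'}]_+-[-\eps_{vk}]_+[-\eps_{kv'}]_+$ to each other entry $\eps_{vv'}$. Here $[x]_+=\max(x,0)$.

The cluster algebra $\CA(\Sigma)$ is generated over $\C$ by the variables of all seeds mutation equivalent to $\Sigma$ and the inverses of the frozen variables. The upper cluster algebra $\CU(\Sigma)$ is the intersection of the Laurent polynomial rings of these seeds. The Laurent phenomenon \cite{FZ} is the inclusion $\CA(\Sigma)\subseteq\CU(\Sigma)$.

For $f,g\in K^\times$ put $\{f,g\}:=d\log f\wedge d\log g$. This symbol is bimultiplicative and alternating, and $\{f,1+f\}=0$. The $2$-form of a seed \cite{FG,GSV} is
\[
\Omega(\Sigma):=\tfrac12\sum_{v,v'}d_v\eps_{vv'}\{A_v,A_{v'}\}.
\]
Given the $A_v$ and $d_v$, it determines $\eps$. For mutable $k$ we have
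\begin{equation}\label{eq:row}
\Omega(\Sigma)=d_k\{A_k,y_k\}+\Omega_0,\qquad\text{where $\Omega_0$ does not involve $A_k$.}
\end{equation}
The next three lemmas are standard; compare \cite{FG,GSV}, \cite{Fraser} and \cite{Muller}, respectively.

\begin{lemma}\label{lem:form}
We have $\Omega(\mu_k\Sigma)=\Omega(\Sigma)$.
\end{lemma}

\begin{proof}
Since $A_kA_k'=M_-(1+y_k)$, equation \eqref{eq:row} becomes $\Omega(\Sigma)=-d_k\{A_k',y_k\}+d_k\{M_-,M_+\}+\Omega_0$. As $d_k[-\eps_{kv}]_+=d_v[\eps_{vk}]_+$, the coefficients are those of the mutated matrix.
\end{proof}

\begin{lemma}\label{lem:quasi}
Suppose that two seeds in $K$ have the same mutable variables with the same $d_k$, the same group $\mathbb P$ of Laurent monomials in frozen variables, and the same $2$-form. Then they have the same $\CA$ and the same $\CU$.
\end{lemma}

\begin{proof}
Consider the property that the $y_k$ of two seeds agree and their mutable variables agree up to $\mathbb P$. It holds initially by \eqref{eq:row}, and it forces the mutable parts of the two matrices to agree. It is preserved by $\mu_k$, because $A_k'=M_-(1+y_k)/A_k$, $y_k'=y_k^{-1}$ and $y_l'=y_l\,y_k^{[\eps_{lk}]_+}(1+y_k)^{-\eps_{lk}}$ for $l\ne k$.
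\end{proof}

We write $\Sigma\subseteq\Sigma'$ if every variable of $\Sigma$ is a variable of $\Sigma'$, and every mutable variable $A_k$ of $\Sigma$ is mutable in $\Sigma'$ with the same $y_k$. A variable is \emph{thawed} if it is frozen in $\Sigma$ and mutable in $\Sigma'$.

\begin{lemma}\label{lem:freeze}
Let $\Sigma\subseteq\Sigma'$, let $f_1,\dots,f_n$ be the variables of $\Sigma'$ not in $\Sigma$, and let $b$ be a monomial divisible by all thawed variables. Then
\[
\CU(\Sigma')\subseteq\CU(\Sigma)[f_1^{\pm1},\dots,f_n^{\pm1}],\qquad \CA(\Sigma)\subseteq\CA(\Sigma')[b^{-1}].
\]
\end{lemma}

\begin{proof}
Mutating both seeds at a mutable index of $\Sigma$ preserves the relation $\Sigma\subseteq\Sigma'$ and the variables $f_j$.
\end{proof}

\section{Braid varieties}\label{sec:braid}

\subsection{Notations}
The flag variety is unchanged by isogeny, so we take $\G$ simply connected. Let $\borel=T\uni$, let $N$ be the normalizer of $T$, and let $W=N/T$ have longest element $w_0$. Fix a pinning $\varphi_i:\SL_2\hookrightarrow\G$ and set
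\[
x_i(t)=\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
x_i^-(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
\alpha_i^\vee(t)=\varphi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}.
\]
The elements $\dot s_i=B_i(0)$ satisfy the braid relations and define lifts $\dot w$. Define $i^*$ by $s_iw_0=w_0s_{i^*}$; then also $\dot s_i\dot w_0=\dot w_0\dot s_{i^*}$. We use the word property \cite[Theorem 3.3.1]{BB}: braid moves connect any two reduced words for one element, and they turn any non-reduced word into one with two equal adjacent letters.

Let $(\cdot,\cdot)$ be the $W$-invariant form on the coroot lattice for which short coroots have square $2$, and put $d_i=\frac12(\alpha_i^\vee,\alpha_i^\vee)$. We extend our symbol bimultiplicatively to $T(K)$ by $\{\lambda(f),\mu(g)\}:=(\lambda,\mu)\{f,g\}$. For a root $\rho\in W\alpha_i$ we have $(\rho^\vee,\lambda)=d_i\langle\rho,\lambda\rangle$, and hence
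\begin{equation}\label{eq:pairing}
\{\rho^\vee(f),h\}=d_i\{f,\rho(h)\},\qquad h\in T(K).
\end{equation}

\subsection{Relative position and framings}
A \emph{framed flag} over a field $K\supseteq\C$ is an element of $\G(K)/\uni(K)$. The position $\pos(g\uni,g'\uni)$ is the unique $n\in N(K)$ with $g^{-1}g'\in\uni n\uni$. Its image $w\in W$ is the relative position of the underlying flags, and we define $h(F,F')\in T(K)$ by
\[
\pos(F,F')=h(F,F')^{-1}\dot w.
\]
Flags in position $w_0$ are \emph{opposite}. We use two consequences of the Bruhat decomposition \cite[\S3]{Steinberg}.
\begin{itemize}
\item[(P1)] Let $n,n'$ lie over $w,w'$, with $\ell(ww')=\ell(w)+\ell(w')$. Then $\pos(F,F'')=nn'$ if and only if some $F'$ satisfies $\pos(F,F')=n$ and $\pos(F',F'')=n'$, and this $F'$ is unique. The same holds for unframed flags.
\item[(P2)] The \emph{$i$-plane} of $g\uni$ is the set of framed flags $g\varphi_i(m)\uni$, $m\in\SL_2(K)$. The first column of $m$ identifies it with $K^2\setminus0$. Two of its vectors with determinant $u$ have position $\dot s_i\alpha_i^\vee(u)$ if $u\neq0$, and the same underlying flag if $u=0$. Any framed flag in such a position to a member of the plane lies in the plane.
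\end{itemize}

A \emph{labeled word} is a sequence $P=(i_1,u_1)\cdots(i_m,u_m)$ with $u_k\in K^\times$. A \emph{chain of type $P$} is a sequence $F_0,\dots,F_m$ with $\pos(F_{k-1},F_k)=\dot s_{i_k}\alpha_{i_k}^\vee(u_k)$. Put $w_P=s_{i_1}\cdots s_{i_m}$, $\rho_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and
\[
h(P):=\prod_k\rho_k^\vee(u_k),\qquad \partial(P):=\tfrac12\sum_{k<l}(\rho_k^\vee,\rho_l^\vee)\{u_k,u_l\}.
\]
These satisfy
\begin{equation}\label{eq:concat}
h(PQ)=h(P)\cdot w_P(h(Q)),\qquad \partial(PQ)=\partial(P)+\partial(Q)+\tfrac12\{h(P),w_P(h(Q))\}.
\end{equation}
If the word is reduced, the $\rho_k$ are distinct positive roots and $\prod_k\dot s_{i_k}\alpha^\vee_{i_k}(u_k)=h(P)^{-1}\dot w_P$. So (P1) gives:
\begin{itemize}
\item[(P3)] For reduced $P$, a chain of type $P$ from $F$ to $F'$ exists if and only if $\pos(F,F')=h(P)^{-1}\dot w_P$, and it is then unique.
\end{itemize}

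\subsection{Braid varieties}
The flags in position $s_i$ to $g\borel$ are parametrized by $z\mapsto gB_i(z)\borel$. Writing $B_\beta(z)=B_{i_1}(z_1)\cdots B_{i_r}(z_r)$, we obtain
\[
X(\beta)=\{z\in\C^r\mid B_\beta(z)\borel=\delta(\beta)\borel\}.
\]
The framed flags $F_k=B_{i_1}(z_1)\cdots B_{i_k}(z_k)\uni$ form the \emph{tautological chain}. Thus $X(\beta)$ parametrizes the chains of type $\beta$, with all labels $1$, that start at $\uni$ and end over $\delta(\beta)\borel$.

\begin{lemma}[cf.~\cite{Escobar}]\label{lem:irreducible}
The variety $X(\beta)$ is smooth and irreducible, of dimension $r-\ell(\delta(\beta))$.
\end{lemma}

\begin{proof}
The element $\delta=\delta(\beta)$ is the largest position of $(\borel,B_\beta(z)\borel)$, so it is attained on a nonempty open subset of $\C^r$. A subgroup of $\uni$ of dimension $\ell(\delta)$ acts simply transitively on $\borel\delta\borel/\borel$. The open subset is the product of this subgroup with $X(\beta)$.
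\end{proof}

\begin{lemma}\label{lem:isos}
There are isomorphisms as follows. Under each of them, the parts of the two tautological chains that correspond to $\beta$ are translates of each other.
\begin{enumerate}
\item $X(i\beta)\cong X(\beta)$ if $\delta(i\beta)>\delta(\beta)$, and $X(\beta i)\cong X(\beta)$ if $\delta(\beta i)>\delta(\beta)$.
\item If $\delta(i\beta)=w_0$, then $\delta(\beta i^*)=w_0$ and $X(i\beta)\cong X(\beta i^*)$. The values $h_L,h_R$ of $h(F_0,F_{r+1})$ on these two varieties satisfy $h_R=s_i(h_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $X(i\beta)$, the position $w$ of $(\borel_1,\borel_{r+1})$ satisfies $w\le\delta(\beta)$ and $\delta(i\beta)\in\{w,s_iw\}$. So $w=\delta(\beta)$, and $\borel_1=s_i\borel$ by (P1). Delete $\borel_0$ and translate by $\dot s_i^{-1}$. In the same way, $\borel_r=\delta(\beta)\borel$ on $X(\beta i)$.

(2) We have $\delta(\beta)\in\{w_0,w_0s_{i^*}\}$, so $\delta(\beta i^*)=w_0$. Since $B_i(t)^{-1}=x_i^-(t)\dot s_i^{-1}$, the map $t\mapsto B_i(t)^{-1}w_0\borel$ is an isomorphism from $\C$ onto the variety $\Lambda$ of flags in position $s_{i^*}$ to $w_0\borel$. So forgetting the extra coordinate identifies both varieties with $\{z\mid B_\beta(z)\borel\in\Lambda\}$. If $B_i(t)B_\beta(z)\uni=h_L^{-1}\dot w_0\uni$, then
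\[
B_\beta(z)\uni=x_i^-(t)\,s_i(h_L)^{-1}\dot w_0\,\dot s_{i^*}^{-1}\uni .
\]
The last framed flag on $X(\beta i^*)$ is therefore $x_i^-(t)s_i(h_L)^{-1}\dot w_0\uni=s_i(h_L)^{-1}\dot w_0\uni$.
\end{proof}

\section{Demazure weaves and Lusztig cycles}\label{sec:weaves}

\subsection{Demazure weaves}
A \emph{(Demazure) weave} is a sequence of words, each obtained from the previous one by a braid move or a contraction $ii\to i$. It is drawn from top to bottom as a planar graph. Letters are colored edges, braid moves are \emph{braid vertices}, contractions are \emph{trivalent vertices}, and the words are horizontal \emph{slices}. The order of moves on disjoint subwords is immaterial. All slices have the same Demazure product. A \emph{weave for $\beta$} has top word $\beta$ and a reduced bottom word, so it has $\dim X(\beta)$ trivalent vertices.

\begin{definition}[{\cite[Section 6.4]{CGGLSS}}]
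Let $\fa$ be a weave ending in a reduced word for $w$. A \emph{left extension} of $\fa$ by $i$ is obtained by placing a strand of color $i$ on its left. If $s_iw<w$, we also apply braid moves until the bottom word of $\fa$ starts with $i$, and then contract $ii\to i$. In either case, any braid moves may follow. \emph{Right extensions} are symmetric. A \emph{double inductive weave} is an iterated extension of the empty weave.
\end{definition}

The letters used in the successive stages of a double inductive weave for $\beta$ form a sequence of intervals $J_\bullet=(\emptyset=J_0\subset J_1\subset\dots\subset J_r=\{1,\dots,r\})$. Every such sequence occurs.

\subsection{Weave equivalence and mutations}
We consider the following moves on weaves for $\beta$.
\begin{itemize}
\item[(E1)] Add or remove braid vertices at the bottom.
\item[(E2)] Replace a subweave whose top word is reduced by another with the same top and bottom.
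\item[(E3)] Let $\bw$ be a reduced word for $w$, where $s_iw=ws_j>w$. Interchange the subweaves
\[
\fl:\ i\bw j\to ii\bw\to i\bw\qquad\text{and}\qquad \fr:\ i\bw j\to\bw jj\to\bw j\to i\bw .
\]
Each arrow is a contraction or a sequence of braid moves between the reduced words $\bw j$ and $i\bw$.
\item[(M)] Interchange the subweaves $(ii)i\to ii\to i$ and $i(ii)\to ii\to i$.
\end{itemize}

\begin{theorem}\label{thm:moves}
Any two weaves for $\beta$ are related by these moves.
\end{theorem}

\begin{proof}
\emph{Step 1: double inductive weaves with the same $J_\bullet$.} We make them agree down to each trivalent vertex in turn. Suppose that the next one is on the left, and that it uses the word $i\bw$ in the first weave and $i\bw'$ in the second. By (E2), insert in the second weave braid moves $\bw'\to\bw$ just above the height of this vertex and $\bw\to\bw'$ just below. Another move (E2) makes the weaves agree down to the vertex. The right side is symmetric. After the last trivalent vertex, use (E1).

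\emph{Step 2: all double inductive weaves.} A sequence $J_\bullet$ is encoded by a string of $r$ symbols $L,R$, the first of which is irrelevant. Hence any two sequences are connected by interchanges of a left extension, say by $i$, and an adjacent right extension, say by $j$. Let $\delta'$ be the Demazure product of the interval being extended. Let $w$ be the shortest element of $\{1,s_i\}\delta'\{1,s_j\}$, with reduced word $\bw$. By Step 1 we may choose all braid moves freely.

If $s_iw\neq ws_j$, then $i\bw j$ is reduced by the exchange condition. Represent $\delta'$ by one of $\bw$, $i\bw$, $\bw j$, $i\bw j$. The two extensions then need no braid moves and involve disjoint strands, so both orders give the same weave.

If $s_iw=ws_j$ and $\delta'=w$, the two orders give $\fl$ and $\fr$.

If $s_iw=ws_j=\delta'$, represent $\delta'$ by $i\bw$, so that we start from $ii\bw j$. One order contracts $ii$ and then applies $\fr$. The other applies $\fr$ to the subword $i\bw j$ and then contracts $ii$. Replace $\fr$ by $\fl$ in both. Each now consists of the braid moves $ii\bw j\to iii\bw$ followed by one of the two sides of (M).

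\emph{Step 3: all weaves.} We show, by induction on the number of vertices, that any weave $\fW$ for $\beta$ is related to a double inductive one. A weave without vertices is double inductive. Otherwise the first vertex replaces a subword $\pi$ by a \emph{reduced} subword $\pi'$, giving a word $\beta'$. By induction and Step 2, the rest of $\fW$ may be replaced by any double inductive weave for $\beta'$. Choose one that begins by placing the letters of $\pi'$, without vertices. The single vertex $\pi\to\pi'$ is a double inductive weave for $\pi$, and what follows it is a sequence of extensions. So the whole weave is now double inductive.
\end{proof}

\subsection{Lusztig cycles}\label{sec:cycles}
For a word $\bi$, put $x_\bi(t)=x_{i_1}(t_1)\cdots x_{i_m}(t_m)$. The first quoted property is the following; see \cite[Section 2]{Lusztig} and \cite[Theorem 3.1]{BZ}.
\begin{itemize}
\item[(L1)] For reduced $\bi$, the map $x_\bi$ is injective on $\R_{>0}^m$. For a braid move $\bi\to\bj$, there is a subtraction-free rational map $\phi$ with $x_\bi(t)=x_\bj(\phi(t))$.
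\end{itemize}
For a contraction, the same identity holds with $\phi(t_1,t_2)=t_1+t_2$. Replacing $(+,\times)$ by $(\min,+)$ in $\phi$ gives the \emph{Lusztig rule} of a vertex, which sends integer weights on its incoming edges to weights on its outgoing edges. This tropicalization depends only on the rational map, since it computes orders of vanishing after the substitution $t_k=\tau^{a_k}$. The second quoted property, which is trivial in simply-laced type, is a case of \cite[Proposition 5.7]{ABHL}.
\begin{itemize}
\item[(L2)] Multiplying the weight of each edge of color $i$ by $d_i$ intertwines the Lusztig rules of $\G$ with those of the Langlands dual group $\G^\vee$.
\end{itemize}

\begin{lemma}\label{lem:lusztig}
\begin{enumerate}
\item For a weave ending in a reduced word, the map from top weights to bottom weights depends only on the top and bottom words.
\item The Lusztig rules preserve nonnegativity.
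\item The rule at a braid vertex preserves the coweight $\sum_k a_k\rho_k^\vee$ of the weights $(a_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each claim is the tropicalization of an identity. For (1), the equation $x_\bi(t)=x_\bj(t')$ determines $t'$ when $\bj$ is reduced. For (2), the sum of the $t_k$ of a given color is a function of $x_\bi(t)\in\uni/[\uni,\uni]$, so the least weight of each color is preserved. For (3), the Chevalley involution gives $x^-_\bi(t)=x^-_\bj(\phi(t))$, and $h(\uni,x^-_\bi(t)\uni)=\prod_k\rho_k^\vee(t_k)$ by (P2) and (P3).
\end{proof}

Let $v$ be a trivalent vertex of a weave $\fW$ for $\beta$. The \emph{Lusztig cycle} $\g_v$ has weight $1$ on the outgoing edge of $v$, and weight $0$ on all other edges in or above the slice just below $v$. Further down it obeys the Lusztig rules. The dual cycle $\g_v^\vee$ is defined in the same way using $\G^\vee$. Write $d_e$ or $d_v$ for $d_i$ when the edge $e$ or the vertex $v$ has color $i$. By (L2),
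\begin{equation}\label{eq:dual}
d_v\g_v^\vee(e)=d_e\g_v(e).
\end{equation}
The vertex $v$ is \emph{frozen} if $\g_v$ is nonzero on the bottom slice, and \emph{mutable} otherwise.

We will use the following remark. On a reduced word, nonnegative weights with coweight $n\alpha_i^\vee$ must equal $n$ on the edge with $\rho_k=\alpha_i$ and vanish elsewhere, because the $\rho_k$ are distinct positive roots.

\subsection{Exchange matrix from local intersections}
Fix trivalent vertices $v,v'$. For consecutive edges $P=(e_1,\dots,e_m)$ of a slice, put
\[
\sharp_P:=\tfrac12\sum_{k,l}\sign(l-k)\,\g_v^\vee(e_k)\,\g_{v'}(e_l)\,\langle\rho_k,\rho_l^\vee\rangle .
\]

\begin{definition}[{\cite[Sections 4.5, 4.6 and 6.1]{CGGLSS}}]\label{def:matrix}
The matrix $\eps_\fW$ has entries
\[
\eps_{vv'}:=\sum_{\text{trivalent}}\begin{vmatrix}1&1&1\\ \g_v^\vee(e_{\mathsf{nw}})&\g_v^\vee(e_{\mathsf s})&\g_v^\vee(e_{\mathsf{ne}})\\ \g_{v'}(e_{\mathsf{nw}})&\g_{v'}(e_{\mathsf s})&\g_{v'}(e_{\mathsf{ne}})\end{vmatrix}
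+\sum_{\text{braid}}(\sharp_{P_{\rm in}}-\sharp_{P_{\rm out}})+\sharp_{P_{\rm bot}} .
\]
Here $e_{\mathsf{nw}},e_{\mathsf{ne}},e_{\mathsf s}$ are the left, right and outgoing edges of a trivalent vertex, $P_{\rm in},P_{\rm out}$ are the incoming and outgoing edges of a braid vertex, and $P_{\rm bot}$ is the bottom slice.
\end{definition}

Introduce a variable $A_v$ for each trivalent vertex, and label each edge by the monomial
\begin{equation}\label{eq:labels}
u_e:=\prod_vA_v^{\g_v(e)}.
\end{equation}
Slices become labeled words. If a trivalent vertex $v$ has left and right incoming labels $a,b$, its outgoing label is $c=A_v\gcd(a,b)$. We put $\tau_v:=d_v(\{a,c\}+\{c,b\}+\{b,a\})$ and
\[
\Omega(\fW):=\sum_{\text{trivalent}}\tau_v+\sum_{\text{braid}}\big(\partial(P_{\rm in})-\partial(P_{\rm out})\big)+\partial(P_{\rm bot}),\qquad h(\fW):=h(P_{\rm bot}).
\]
Thus $h(\fW)=\prod_v\theta_v(A_v)$, where $\theta_v$ is the coweight of $\g_v$ on the bottom slice. The same formulas define $\Omega(\fa)$ and $h(\fa)$ for any subweave $\fa$ ending in a reduced word, using the labels it inherits from $\fW$.

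\begin{lemma}\label{lem:matrix}
\begin{enumerate}
\item The matrix $(d_v\eps_{vv'})$ is skew-symmetric, and $\Omega(\fW)=\frac12\sum d_v\eps_{vv'}\{A_v,A_{v'}\}$.
\item The entry $\eps_{vv'}$ is an integer unless $v$ and $v'$ are both frozen.
\item Adding braid vertices at the bottom of $\fa$ changes neither $h(\fa)$ nor $\Omega(\fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand using \eqref{eq:labels}. By \eqref{eq:dual}, the coefficient of $\{A_v,A_{v'}\}$ in $\partial(P)$ is $d_v\sharp_P$, and its coefficient in a trivalent term is $d_v$ times the determinant.

(2) Since $\langle\rho_k,\rho_k^\vee\rangle=2$, we have
\[
\sharp_P\equiv\tfrac12\sum_{k,l}\g_v^\vee(e_k)\g_{v'}(e_l)\langle\rho_k,\rho_l^\vee\rangle=\frac{(\theta,\theta')}{2d_v}\pmod\Z,
\]
where $\theta,\theta'$ are the coweights of $\g_v,\g_{v'}$ on $P$. By Lemma \ref{lem:lusztig}(3), braid vertices contribute integers. The determinants are integers, and $\sharp_{P_{\rm bot}}=0$ if $v$ or $v'$ is mutable.

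(3) By Lemma \ref{lem:lusztig}(3), $h(P_{\rm in})=h(P_{\rm out})$. By \eqref{eq:concat}, a braid vertex therefore preserves $h$ of the whole slice, and changes $\partial$ of the slice by $\partial(P_{\rm out})-\partial(P_{\rm in})$.
\end{proof}

\section{Construction of cluster structures}\label{sec:cluster}

\subsection{Cluster variables in Demazure weaves}
The following is the construction of \cite[Section 5.2]{CGGLSS}, stated without coordinates.

\begin{proposition}\label{prop:variables}
Let $\fW$ be a weave for $\beta$ and $K=\C(X(\beta))$. There is a unique choice of values $A_v\in K^\times$, and of a framed flag over $K$ in each region of $\fW$, such that the top slice carries the tautological chain and each slice $P$ carries a chain of type $P$. The $A_v$ are algebraically independent and generate $K$.
\end{proposition}

\begin{proof}
We scan downwards, showing also that the flags on a slice with word $\beta'$ define a dominant rational map $X(\beta)\dashrightarrow X(\beta')$. At a braid vertex we have $h(P_{\rm in})=h(P_{\rm out})$, so (P3) provides unique new flags. By (P1), the braid varieties of the two slices are isomorphic.

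At a trivalent vertex $v:\beta'\to\beta''$, let $F,F',F''$ be the three adjacent flags from left to right. Forgetting the middle flag maps the open subset of $X(\beta')$ where the outer two flags differ onto $X(\beta'')$. This subset is dense by Lemma \ref{lem:irreducible}. So dominance is preserved, and $c=\det(F,F'')$ is nonzero in the $i$-plane of $F$. The equation $c=A_v\gcd(a,b)$ then defines $A_v$.

Let $K_0\subseteq K$ be generated by the $A_v$. We scan upwards to see that all framed flags are defined over $K_0$. On the bottom slice the underlying flags are coordinate flags by (P1), so the framed flags are the partial products of the elements $\dot s_{i_k}\alpha^\vee_{i_k}(u_k)$, applied to $\uni$. At a braid vertex, apply (P3) over $K_0$. At a trivalent vertex, $F'=(bF+aF'')/c$. Hence all $z_k$ lie in $K_0$, and $K_0=K$. Since there are $\dim X(\beta)$ generators $A_v$, they are algebraically independent.
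\end{proof}

By Lemma \ref{lem:matrix}, we have obtained a seed $\Sigma_\fW$ in $K$ with $2$-form $\Omega(\fW)$. The construction only uses relative positions. Therefore the variables of a subweave depend only on its incoming labels and on its incoming chain up to translation. Also, by (P3),
\begin{equation}\label{eq:ends}
h(\fa)=h(F,F'),\qquad\text{where $F,F'$ are the leftmost and rightmost flags of $\fa$.}
\end{equation}

\subsection{Adding a letter}

\begin{lemma}\label{lem:extension}
Let $\fa$ be a subweave ending in a reduced word for $w$, and let the subweave $\fa^+$ be an extension of $\fa$ by a strand with color $i$ and label $a$. Put $h=h(\fa)$. Let $\rho=\alpha_i$ for a left extension, and let $\rho$ be the positive root among $\pm w\alpha_i$ for a right extension.
\begin{enumerate}
\item Suppose that no trivalent vertex is created. Then $h(\fa^+)$ equals $h\,\rho^\vee(a/\rho(h))$ on the left and $h\,\rho^\vee(a)$ on the right. In both cases
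\[
\Omega(\fa^+)-\Omega(\fa)=-\tfrac{d_i}{2}\{a,\rho(h)\}.
\]
\item Suppose that the strand meets an edge labeled $b$ in a trivalent vertex with outgoing label $c=tb$. Then, with sign $+$ on the left and $-$ on the right,
\[
h(\fa^+)=h\,\rho^\vee(t),\qquad \Omega(\fa^+)-\Omega(\fa)=\pm\tfrac{d_i}{2}\{t,\rho(h)/a^2\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:matrix}(3) we may ignore the braid moves. Part (1) follows from \eqref{eq:concat} and \eqref{eq:pairing}, since $s_i(h)=h\,\alpha_i^\vee(\alpha_i(h))^{-1}$.

In (2), the edge labeled $b$ is the first or last edge of the bottom slice, and its root is $\rho$. Its label is multiplied by $t$, which gives $h(\fa^+)$. The boundary term changes by
\[
\pm\tfrac12\{\rho^\vee(t),\,h\,\rho^\vee(b)^{-1}\}=\pm\tfrac{d_i}2\{t,\rho(h)/b^2\}.
\]
The new vertex contributes $\pm d_i(\{a,c\}+\{c,b\}+\{b,a\})=\pm d_i\{t,b/a\}$. Add the two.
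\end{proof}

\begin{corollary}\label{cor:extension}
Let $\fW$ be a weave for $\beta$. Let $\fW^+$ be an extension that creates a trivalent vertex, with $b$ and $\rho$ as above, and assume $\rho=\alpha_i$.
\begin{enumerate}
\item The new variable is frozen and equals the outgoing label $c$.
\item A vertex $v$ of $\fW$ is mutable in $\fW^+$ if and only if its coweight $\theta_v$ in $\fW$ equals $n\alpha_i^\vee$ for some $n\geq0$. In that case $n$ is the exponent of $A_v$ in $b$.
\item After identifying the variables of corresponding vertices, $\Sigma_\fW\subseteq\Sigma_{\fW^+}$, and all thawed variables divide $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
The new strand comes from the top, so $a=1$ and $\gcd(a,b)=1$. This gives (1). It also shows that each old cycle loses its bottom weight at the root $\alpha_i$ and keeps the others, which gives (2). Finally, $b$ and $h(\fW)$ involve only frozen variables of $\fW$. So $\Omega(\fW^+)-\Omega(\fW)$ involves no mutable variable of $\fW$, and (3) follows from \eqref{eq:row} and (2).
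\end{proof}

\subsection{Independence of the weave}

\begin{theorem}\label{thm:mutation}
The moves {\rm(E1)--(E3)} preserve $\Sigma_\fW$, and {\rm(M)} mutates it at the upper trivalent vertex. Hence all weaves for $\beta$ give mutation equivalent seeds.
\end{theorem}

\begin{proof}
The move (E1) is Lemma \ref{lem:matrix}(3). Each other move replaces a subweave $\fa$ by a subweave $\fa'$ with the same top and the same reduced bottom. We will check that the outgoing labels are the same monomials in the same functions. By (P3), nothing below the subweave then changes. After that, it remains to compare the variables created inside $\fa$ and $\fa'$, and to check $\Omega(\fa)=\Omega(\fa')$.

By Lemma \ref{lem:lusztig}(1), cycles entering from above have the same outgoing weights in $\fa$ and $\fa'$. Together with Lemma \ref{lem:matrix}(3), this settles (E2).

\emph{The move} (E3). Here $w\alpha_j=\alpha_i$, so $d_i=d_j$. In both $\fl$ and $\fr$, the cycle of the trivalent vertex has coweight $\alpha_i^\vee$, so its outgoing weights are $(1,0,\dots,0)$. By \eqref{eq:ends} we have $h(\fl)=h(\fr)$. As $\alpha_i^\vee$ is injective, the variables of the two trivalent vertices are equal.

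Let $a,a'$ be the labels of the outer incoming strands $i,j$. Let $h$ be the value of $h(\cdot)$ on the labeled word $\bw$, and put $m=\alpha_i(h)$ and $\nu=a'/a$. The weave $\fl$ extends $\bw$ on the right and then on the left, while $\fr$ uses the opposite order. In all four extensions $\rho=\alpha_i$. Lemma \ref{lem:extension} gives
\begin{align*}
h(\fl)&=h\,\alpha_i^\vee(a't), & \Omega(\fl)-\partial(\bw)&=\tfrac{d_i}2\big(\{t,m\nu^2\}-\{a',m\}\big),\\
h(\fr)&=h\,\alpha_i^\vee(at'/m), & \Omega(\fr)-\partial(\bw)&=\tfrac{d_i}2\big(\{t',m\nu^2\}-\{a,m\}\big).
\end{align*}
Hence $t'=m\nu t$, and $\Omega(\fr)-\Omega(\fl)=\frac{d_i}2\big(\{m\nu,m\nu^2\}+\{\nu,m\}\big)=0$.

\emph{The move} (M). Let $a,b,c$ be the incoming labels, and let $F_0,\dots,F_3$ be the incoming flags, viewed in one $i$-plane. The inner edge has label $x=\det(F_0,F_2)$ in the first weave and $x'=\det(F_1,F_3)$ in the second. The outgoing label is $f=\det(F_0,F_3)$ in both. The Pl\"ucker relation reads
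\[
xx'=ac+bf=ac\,(1+y),\qquad y:=bf/(ac).
\]
Call the upper and lower vertices $k$ and $l$. In both weaves $f=A_l\gcd(a,b,c)$, so $A_l$ is unchanged. The variables at $k$ are given by $x=A_k\gcd(a,b)$ and $x'=A_k'\gcd(b,c)$. They occur in no other label, so $k$ is mutable. Summing the two trivalent terms gives
\[
\Omega(\fa)=d_i\big(\{x,y\}+\{b,a\}+\{f,c\}\big),\qquad
\Omega(\fa')=-d_i\big(\{x',y\}+\{b,c\}+\{f,a\}\big).
\]
Their difference is $d_i(\{xx',y\}+\{bf,ac\})=d_i(\{ac,y\}+\{y,ac\})=0$. By \eqref{eq:row}, we also read off
\begin{equation}\label{eq:y}
y_k=bf/(ac)\ \text{ in the first weave},\qquad y_k=ac/(bf)\ \text{ in the second}.
\end{equation}
Finally, $\gcd(a,b)\gcd(b,c)=\gcd(ab,b^2,bc,ac)=\gcd(bf,ac)$. Dividing the Pl\"ucker relation by this monomial gives $A_kA_k'=M_++M_-$. So the second seed has the variables and the $2$-form of $\mu_k\Sigma_\fW$, by Lemma \ref{lem:form}, and therefore equals it.

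The last assertion follows from Theorem \ref{thm:moves}.
\end{proof}

\subsection{Cyclic rotations}
Call $\beta$ \emph{good} if $\C[X(\beta)]=\CA(\Sigma_\fW)=\CU(\Sigma_\fW)$ for one weave $\fW$ for $\beta$. By Theorem \ref{thm:mutation}, this then holds for all of them.

\begin{lemma}\label{lem:good}
In each of the following cases, one word is good if and only if the other is:
\begin{enumerate}
\item two words related by a braid move;
\item $\beta$ and one of $i\beta$, $\beta i$, if the added letter increases the Demazure product;
\item $i\beta$ and $\beta i^*$, if $\delta(i\beta)=w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use a weave that begins with the braid move, and the isomorphism given by (P1). For (2), use Lemma \ref{lem:isos}(1). Extending a weave for $\beta$ does not change its seed, by Lemma \ref{lem:extension}(1) with $a=1$.

Part (3) follows from (2) unless $\delta(\beta)=w_0$. In that case, identify $X(i\beta)$ with $X(\beta i^*)$ by Lemma \ref{lem:isos}(2). Choose a weave $\fW$ for $\beta$, with a left extension $\fW_L$ by $i$ and a right extension $\fW_R$ by $i^*$. Both have $\rho=\alpha_i$. The vertices of $\fW$ carry the same functions in the two extensions, and the same ones are mutable by Corollary \ref{cor:extension}(2).

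Put $h=h(\fW)$ and $m=\alpha_i(h)$, and write the two new variables as $A_L=t_Lb_L$ and $A_R=t_Rb_R$, as in Lemma \ref{lem:extension}(2). By \eqref{eq:ends}, the relation $h_R=s_i(h_L)$ reads $t_R=(mt_L)^{-1}$. Therefore
\[
\Omega(\fW_R)-\Omega(\fW)=-\tfrac{d_i}2\{t_R,m\}=\tfrac{d_i}2\{t_L,m\}=\Omega(\fW_L)-\Omega(\fW),\qquad A_LA_R=b_Lb_R/m .
\]
By Corollary \ref{cor:extension}(2), a mutable variable has exponent $n+n-2n=0$ in $b_Lb_R/m$. So the two seeds have the same group of frozen monomials, and Lemma \ref{lem:quasi} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:step}
Let $\beta_0$ be a word, $\beta_1=i\beta_0$ and $\beta_2=ii\beta_0$, and assume $\delta(\beta_1)=w_0$. If $\beta_0$ and $\beta_1$ are good, then so is $\beta_2$.
\end{proposition}

\begin{proof}
Choose a weave $\fW_0$ for $\beta_0$, with bottom word starting with $i$ if $\delta(\beta_0)=w_0$. Extend it on the left twice, without braid moves, to get $\fW_1$ and $\fW_2$. Write $\Sigma_k$ for the seeds and $R_k=\C[X(\beta_k)]$. The last vertex of $\fW_2$ is trivalent, with a frozen variable $A_f$. Whenever $\delta(\beta_k)=w_0$, let $b_k$ be the label of the first bottom edge of $\fW_k$. It is a monomial in the frozen variables of $\Sigma_k$, hence a unit of $R_k$ for $k=0,1$.

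\emph{The cover.} Let $F_0,F_1,F_2$ be the first three tautological flags on $X(\beta_2)$. For $k=1,2$, let $O_k$ be the open set where $F_k$ is opposite to the last flag $w_0\borel$. A vector in the $i$-plane of $\uni$ is opposite to $w_0\borel$ exactly when its first coordinate is nonzero. Since $\det(F_1,F_2)=1$, we get
\[
X(\beta_2)=O_1\cup O_2 .
\]
The group $\G$ acts simply transitively on pairs consisting of a framed flag and an opposite flag. On $O_k$ we may thus translate the chain so that $F_k=\uni=(1,0)$, keeping the last flag over $w_0\borel$. The part of the chain starting at $F_k$ becomes a point of $X(\beta_{2-k})$. The earlier flags are constrained only by the labels and by the condition that $F_0$ be opposite to $w_0\borel$. By (P1), the flag following $F_k$ on the bottom slice of $\fW_{2-k}$ lies over $s_i\borel$, so it is the vector $(0,b_{2-k})$.

\emph{The set $O_1$.} Here $F_0=(t,-1)$ with $t\neq0$, so $O_1\cong X(\beta_1)\times\C^\times$ and $A_f=\det(F_0,(0,b_1))=tb_1$. Thus $\C[O_1]=R_1[A_f^{\pm1}]$. Since $\beta_1$ is good, Corollary \ref{cor:extension}(3) and Lemma \ref{lem:freeze} give
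\begin{equation}\label{eq:O1}
\CU(\Sigma_2)\subseteq\C[O_1]\subseteq\CA(\Sigma_2)[b_1^{-1}].
\end{equation}
If $\delta(\beta_0)\neq w_0$, then $O_2$ is empty and $b_1=1$. In this case \eqref{eq:O1} and the Laurent phenomenon finish the proof. From now on let $\delta(\beta_0)=w_0$. The first extension then creates a trivalent vertex $s$, and $b_1=A_s$.

\emph{The set $O_2$.} Here $F_1=(p,-1)$ and $F_0=qF_1-F_2=(pq-1,-q)$. So $O_2\cong X(\beta_0)\times\{pq\neq1\}$, and
\[
A_s=p\,b_0,\qquad A_f=(pq-1)\,b_0,\qquad \C[O_2]=R_0[A_s,q,A_f^{\pm1}].
\]
The last two vertices of $\fW_2$ form the second weave of (M), with incoming labels $1,1,b_0$. By \eqref{eq:y}, the vertex $s$ is mutable with $y_s=b_0/A_f$. The mutation $\mu_s$ therefore replaces $A_s$ by $q$:
\begin{equation}\label{eq:exchange}
A_s\,q=b_0+A_f .
\end{equation}
By Corollary \ref{cor:extension}(3), $\Sigma_0\subseteq\Sigma_1\subseteq\Sigma_2$. The second inclusion thaws only $A_s$, so the variables of $\Sigma_0$ thawed in $\Sigma_2$ divide $b_0$. We also have $\Sigma_0\subseteq\mu_s\Sigma_2$, because $\eps_{ks}=0$ for every mutable $k$ of $\Sigma_0$. Since $\beta_0$ is good, Lemma \ref{lem:freeze} gives
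\begin{equation}\label{eq:O2}
\CU(\Sigma_2)\subseteq R_0[A_s^{\pm1},A_f^{\pm1}]\cap R_0[q^{\pm1},A_f^{\pm1}]\subseteq\C[O_2]\subseteq\CA(\Sigma_2)[b_0^{-1}].
\end{equation}
The middle inclusion follows from $R_0[p^{\pm1},q]\cap R_0[p,q^{\pm1}]=R_0[p,q]$ after inverting $pq-1$.

\emph{Gluing.} By \eqref{eq:O1} and \eqref{eq:O2},
\[
\CA(\Sigma_2)\subseteq\CU(\Sigma_2)\subseteq\C[O_1]\cap\C[O_2]=R_2\subseteq\CA(\Sigma_2)[A_s^{-1}]\cap\CA(\Sigma_2)[b_0^{-1}].
\]
As $A_f$ is frozen, \eqref{eq:exchange} shows that $A_s$ and $b_0$ generate the unit ideal of $\CA(\Sigma_2)$. The same is then true of any powers $A_s^n$ and $b_0^n$. So the last intersection is $\CA(\Sigma_2)$, and all the inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:matrix}, Proposition \ref{prop:variables} and Theorem \ref{thm:mutation}, it remains to show that every word $\beta$ is good. We use induction on $\dim X(\beta)$. In dimension $0$, the variety is a point and the seed is empty.

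Otherwise $\beta$ is not reduced. The operations in Lemma \ref{lem:good} preserve the dimension. By (2) of that lemma we may assume $\delta(\beta)=w_0$. By (1) we may assume that $\beta$ has two equal adjacent letters, and by (3) that they come first. So $\beta=ii\beta_0$ with $\delta(i\beta_0)=w_0$. The varieties $X(i\beta_0)$ and $X(\beta_0)$ have smaller dimension, and Proposition \ref{prop:step} shows that $\beta$ is good.
\end{proof}

\section{An example}\label{sec:example}

Lemma \ref{lem:extension} computes exchange matrices directly in any type. Let $\G$ be of type $B_2$, with $d_1=2$, $d_2=1$ and $(\alpha_1^\vee,\alpha_2^\vee)=-2$. Take $\beta=112212212$, as in \cite[Section 11.5]{CGGLSS}, and build $\fW$ by right extensions. The Lusztig rule for $1212\to2121$ interchanges $(1,0,0,0)$ and $(0,0,0,1)$, and it sends $(0,1,0,0)$ to $(1,0,0,1)$. Write $[f,g]$ for $\alpha_1^\vee(f)\alpha_2^\vee(g)$. The values of $h$ after the five trivalent vertices are
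\[
h_1=[A_1,1],\quad h_2=[A_1A_2,A_2],\quad h_3=[A_1A_2,A_2A_3],\quad h_4=[A_4,A_2A_3],\quad h_5=[A_4,A_5].
\]
So $A_4$ and $A_5$ are the frozen variables. Lemma \ref{lem:extension} with $a=1$ gives $\Omega(\fW)=\frac12\sum_{n=1}^4\{h_n,h_{n+1}\}$, that is,
\[
\Omega(\fW)=2\{A_1,A_4/A_3\}+\{A_2,A_5/A_3\}+\{A_3,A_5/A_4^2\}-\{A_4,A_5\}.
\]
By \eqref{eq:row}, $y_1=A_4/A_3$, $y_2=A_5/A_3$ and $y_3=A_1^2A_2A_5/A_4^2$. These are the three mutable rows of the exchange matrix obtained in \cite{CGGLSS} by folding a weave of type $A_3$.

\begin{thebibliography}{99}

\bibitem{ABHL} A.~Alekseev, A.~Berenstein, B.~Hoffman and Y.~Li, \emph{Langlands duality and Poisson--Lie duality via cluster theory and tropicalization}, Selecta Math. 27 (2021). Numbering as in arXiv:1806.04104.

\bibitem{BaoYe} H.~Bao and J.~Y.~Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties}, arXiv:2506.10382.

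\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. 72 (1997).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{Casals} R.~Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155.

\bibitem{Compare} R.~Casals, P.~Galashin, M.~Gorsky, L.~Shen, M.~Sherman-Bennett and J.~Simental, \emph{Comparing cluster algebras on braid varieties}, arXiv:2508.03816.

\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025), arXiv:2207.11607.

\bibitem{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental, \emph{Algebraic weaves and braid varieties}, arXiv:2012.06931.

\bibitem{CZ} R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022).

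\bibitem{Escobar} L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. 23 (2016).

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Fraser} C.~Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. 81 (2016).

\bibitem{GLS} P.~Galashin, T.~Lam and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem{GLSS} P.~Galashin, T.~Lam, M.~Sherman-Bennett and D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Weil--Petersson forms}, Duke Math. J. 127 (2005).

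\bibitem{Leclerc} B.~Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. 300 (2016).

\bibitem{Lusztig} G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem{Mizuno} Y.~Mizuno, \emph{Mutation sequences along weaves and amalgamation of braid varieties}, arXiv:2609.05833.

\bibitem{Muller} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).

\bibitem{Muller2} G.~Muller, \emph{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA 10 (2014).

\bibitem{SW} L.~Shen and D.~Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).

\bibitem{Steinberg} R.~Steinberg, \emph{Lectures on Chevalley groups}, Univ. Lecture Ser. 66, Amer. Math. Soc., 2016.

\end{thebibliography}

\end{document}
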